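\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\cost}{\mathbf{C}}
\newcommand{\Ah}{{\widehat A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of Sparsistency for Inverse Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

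\begin{document}
\maketitle

\begin{abstract}
Inverse optimal transport (iOT) estimates a ground cost from pairs sampled from an
entropic optimal coupling. Andrade, Peyr\'e and Poon proved that, under an
irrepresentability condition, the $\ell_1$-penalized estimator with penalty $\lambda$
finds the support of a sparse cost from $O(\lambda^{-2})$ samples. This note gives a
short proof of their theorem, with explicit constants. We center the features with
respect to the true coupling. This leaves the loss unchanged, and it makes an explicit
exponential tilt of the true density satisfy the marginal constraints to first order.
A single inequality follows: near the true parameter, the gradient of the empirical
loss is linear, up to a quadratic term and a noise of order $n^{-1/2}$. This inequality
identifies the Hessian that defines the irrepresentability condition, locates the
estimator, and determines its signs.
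\end{abstract}

\section{Introduction}

When a matching between two populations is observed, one would like to know which
interactions between features produced it. In iOT, the matching is modeled as an
entropic optimal coupling whose cost is a sparse combination of known functions, and
the coefficients are estimated by an $\ell_1$-penalized convex program. The estimator
is called sparsistent when it selects exactly the right coefficients. Two things make
this property harder to prove than for the Lasso. The loss is the value of a transport
problem between empirical marginals, so it is not an average of independent terms. It
also involves $2n$ dual potentials, which depend implicitly on the parameter and on the
sample. We show that a suitable centering of the features deals with both difficulties.

\subsection{Previous Works}

\paragraph{Inverse Optimal Transport.}
The convex formulation of iOT goes back to \citet{DG14}, and its $\ell_1$-penalized
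version to \citet{CDGS23}. The theorem that we reprove is the main result of
\citet[Section 4]{APP23}. Their argument passes through the penalized problem with
infinitely many samples. They obtain the Hessian of the loss from the implicit function
theorem in Banach spaces, apply a model selection theorem of \citet{LST15}, and
identify the limit of the dual solutions as $\lambda\to0$. They then compare the
empirical and population problems, jointly in the parameter and the potentials. This
comparison needs an a priori bound on the estimator, proved by rounding an approximate
coupling and using the sample complexity of the entropic cost. It also needs a matrix
Bernstein estimate for the empirically centered features.

Among later works, \citet{APP25} prove parameter recovery bounds for more general
inverse problems over measures, and refer to their earlier paper for support recovery.
\citet{PPT26} study identifiability and stability of the cost, and derive finite sample
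recovery rates. \citet{DLGLL26} obtain a sparsistency result for a related estimator on
a finite state space, with known marginals and under additional hypotheses. We do not
know of a second proof of the theorem of \citet{APP23}, in which the state space is
general and the marginals are estimated.

\paragraph{Sample complexity of entropic OT.}
Parametric rates for the entropic cost were obtained by \citet{GCBCP19} and
\citet{MNW19}. \citet{RS22} showed that strong concavity of the dual problem controls
the empirical coupling by the amount by which the population density violates the
empirical marginal constraints. This idea is also used by \citet{APP23}. Step~2 of
Appendix~\ref{app:lin} is the same argument, applied to a different comparison density.

\paragraph{Orthogonal scores.}
Projecting a score away from the nuisance directions is a classical device of
\citet{Ney59}. For bivariate laws, the relevant projection is onto sums $u(x)+v(y)$.
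It appears in \citet{BRW91}, and is computed by alternating conditional expectations
\citep{BF85}. In entropic matching models, the link between the Hessian and the Fisher
information is known \citep{DG14}, as is the orthogonality between cost and marginal
parameters \citep{SY22}; see \citet{DLGLL26} for the derivative of the coupling on a
finite space. We claim no novelty for this projection or for the resulting Hessian
formula.

\paragraph{Model selection.}
Certificates and irrepresentability conditions originate in the analysis of the Lasso
\citep{Fuc04,ZY06,Wai09}, and extend to general losses and penalties
\citep{LST15,VPF14}. The last step of our proof is a short instance of this reasoning.
It is combined with the standard use of convexity to confine a minimizer to a ball, as
in \citet{HP93}.

\subsection{Contributions}

Our contribution is the proof of Theorem~\ref{thm:main}, which contains the
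sparsistency theorem of \citet{APP23}. The central step is Proposition~\ref{prop:lin},
a deterministic linearization of the gradient of the loss that is valid for any data
distribution. For the true coupling it gives the Hessian. For the empirical coupling it
reduces the theorem to a perturbed Lasso, whose noise is bounded in
Proposition~\ref{prop:noise}. The penalized population problem, the implicit function
theorem, the a priori bound on the estimator and matrix concentration are no longer
needed. Besides textbook facts (elementary convex analysis, Pinsker's inequality and
the contraction principle), we quote two results: the form of entropic optimal
couplings, and Hoeffding's inequality for vectors. The proof also gives an explicit
range for $\lambda$ and the leading term of the error.

\section{Inverse optimal transport}\label{sec:iot}

Let $\alpha,\beta$ be probability measures with compact metric supports $\Xx,\Yy$. We
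write $\norm{\cdot}$ for the Euclidean norm, and call a function \emph{additive} if it
has the form $(u\oplus v)(x,y)=u(x)+v(y)$ with $u,v$ continuous. Given continuous
features $\cost:\Xx\times\Yy\to\RR^s$, the cost with parameter $A\in\RR^s$ is
$c_A=\dotp{A}{\cost}$.

\paragraph{The forward problem}
For $\epsilon>0$ and probability measures $a$ on $\Xx$ and $b$ on $\Yy$, let
\begin{equation}\label{eq:eot}
W_{a,b}(A)=\max_{\pi}\ \int c_A\,d\pi-\frac\epsilon2\,\mathrm{KL}(\pi\,|\,a\otimes b),
\end{equation}
where $\pi$ ranges over the couplings of $a$ and $b$. We set $W=W_{\alpha,\beta}$. The
true parameter is $\Ah$, and the true coupling $\hat\pi$ is the maximizer defining
$W(\Ah)$.

\paragraph{The loss function}
For a probability measure $\mu$ on $\Xx\times\Yy$ with marginals $a,b$, the iOT loss is
\[
\Ll(A,\mu)=W_{a,b}(A)-\int c_A\,d\mu .
\]
It is convex in $A$, as a supremum of affine functions.

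\subsection{Invariances and assumptions}\label{sec:inv}

\begin{ass}\label{ass}
The features satisfy:
\begin{itemize}
\item[(i)] $\int\cost\cost^\top d(\alpha\otimes\beta)\succeq\kappa\,\Id$ for some $\kappa>0$;
\item[(ii)] $\norm{\cost(x,y)}\le1$ for all $x,y$;
\item[(iii)] $\int\cost(x,\cdot)\,d\alpha(x)=0$ and $\int\cost(\cdot,y)\,d\beta(y)=0$.
\end{itemize}
\end{ass}
These are the hypotheses of \citet{APP23}, who write (i) with $\kappa=1$. We keep
$\kappa$ as a parameter, because taking traces shows that (i) and (ii) force
$\kappa\le1/s$. Our constants are powers of
\[
K=\exp\bigl(4+8\norm{\Ah}_1/\epsilon\bigr).
\]
We use $K\ge e^4>54$ to absorb numerical factors, and do not optimize the exponents.

\paragraph{Two invariances}
All couplings of $a$ and $b$ give the same integral to an additive function. Adding
such a function to $\cost$ therefore changes neither the optimal couplings nor $\Ll$.
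Next, the substitution $A'=2A/\epsilon$ turns $\Ll(A,\mu)+\lambda\norm{A}_1$ into
$\epsilon/2$ times the same objective at $A'$, with entropic parameter $2$ and the same
$\lambda$. \emph{We thus take $\epsilon=2$}, except in Definition~\ref{def:cert} and in
the statement and discussion of Theorem~\ref{thm:main}.

\paragraph{Optimal densities}
We use the following standard fact \citep{DMG20,Nut21}. Problem \eqref{eq:eot} has a
unique maximizer, and its density with respect to $\nu=a\otimes b$ can be written as
\begin{equation}\label{eq:sch}
q_A=e^{c_A+f\oplus g},\qquad\text{with}\quad
\int q_A(\cdot,y)\,db(y)\equiv1,\quad\int q_A(x,\cdot)\,da(x)\equiv1,
\end{equation}
for some continuous $f,g$. Its usual consequences are collected in the next lemma, and
proved in Appendix~\ref{app:basic}.

\begin{lem}\label{lem:basic}
One has $|\log q_A|\le4\norm{A}$. The loss is differentiable in $A$, with
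$1$-Lipschitz gradient
\begin{equation}\label{eq:grad}
\nabla\Ll(A,\mu)=\int\cost\,q_A\,d\nu-\int\cost\,d\mu ,
\end{equation}
and for all $A,A'$,
\begin{equation}\label{eq:pinsker}
\dotp{\nabla\Ll(A,\mu)-\nabla\Ll(A',\mu)}{A-A'}\ge\norm{q_A-q_{A'}}_{L^1(\nu)}^2 .
\end{equation}
\end{lem}
In particular, the true density $p=d\hat\pi/d(\alpha\otimes\beta)$ takes its values in
$[e^4/K,K/e^4]$.

\subsection{The finite sample problem}

Let $(x_i,y_i)_{i=1}^n$ be independent with law $\hat\pi$, and let
$\hat\pi_n=\frac1n\sum_i\delta_{(x_i,y_i)}$. For $\lambda>0$, the estimator is
\begin{equation}\label{eq:Pn}
A_n\in\argmin_{A\in\RR^s}\ \Ll(A,\hat\pi_n)+\lambda\norm{A}_1. \tag{$\mathcal P_n$}
\end{equation}
\citet{APP23} first recenter $\cost$ with respect to the empirical marginals. This
modifies $\cost$ by an additive function, so it defines the same estimator.

\section{The certificate for sparsistency}\label{sec:cert}

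\begin{defn}\label{def:cert}
Let $I=\{i:\Ah_i\ne0\}$. Let $d\in\RR^s$ be the vector that vanishes outside $I$ and
satisfies $d_I=(\nabla^2W(\Ah)_{I,I})^{-1}\sign(\Ah)_I$. The \emph{certificate} and its
\emph{margin} are
\[
z^*=\nabla^2W(\Ah)\,d,\qquad \gamma=1-\max_{i\notin I}|z_i^*| ,
\]
where an empty maximum is $0$. The certificate is \emph{non-degenerate} when $\gamma>0$.
\end{defn}

Proposition~\ref{prop:lin} will show that the Hessian exists and is positive definite.
To state it, we replace $\cost$ by features whose conditional means under $\hat\pi$
vanish. The proofs for this section are in Appendix~\ref{app:cert}.

\begin{lem}[Orthogonalized features]\label{lem:S}
There is a continuous $S:\Xx\times\Yy\to\RR^s$ such that $S-\cost$ is additive,
$\norm{S}\le5K$ everywhere, and
\begin{equation}\label{eq:orth}
\int(pS)(\cdot,y)\,d\beta(y)\equiv0,\qquad\int(pS)(x,\cdot)\,d\alpha(x)\equiv0 .
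\end{equation}
The matrix $H=\int SS^\top d\hat\pi$ satisfies $H\succeq(\kappa/K)\,\Id$.
\end{lem}

Consider the function $\Psi=(p,\,pS,\,pSS^\top)$, with values in $\RR^{1+s+s^2}$. It
satisfies $\norm{\Psi}\le p\,(1+\norm{S}^2)\le K^4$. For $\mu$ with marginals $a,b$, we
define the \emph{noise level} $\eta(\mu)$ as the largest of
\begin{align*}
\eta_1&=\Norm{\int\Psi(\cdot,y)\,d(b-\beta)(y)}_{L^2(a)}, &
\eta_2&=\Norm{\int\Psi(x,\cdot)\,d(a-\alpha)(x)}_{L^2(b)},\\
\eta_3&=\Norm{\int\Psi\,d\bigl((a-\alpha)\otimes\beta\bigr)}, &
\eta_4&=\Norm{\int S\,d\mu}.
\end{align*}
These quantities do not involve $A$ or $\lambda$, and they vanish for $\mu=\hat\pi$.

\begin{prop}[Linearization]\label{prop:lin}
For every probability measure $\mu$ on $\Xx\times\Yy$ and every $\Delta\in\RR^s$ with
$\norm{\Delta}\le K^{-2}$,
\begin{equation}\label{eq:lin}
\norm{\nabla\Ll(\Ah+\Delta,\mu)-H\Delta}\le K^4\,\eta(\mu)+K^8\norm{\Delta}^2 .
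\end{equation}
In particular, $\nabla^2W(\Ah)$ exists and equals $H$, and $H\preceq\Id$.
\end{prop}

\subsection{Intuition behind the linearization}

When the parameter moves from $\Ah$ to $\Ah+\Delta$, the optimal density is multiplied
by $e^{\dotp{\Delta}{\cost}}$, and the potentials then move to restore the marginals.
In general they move by an amount of order $\norm{\Delta}$, which contributes to the
Hessian. Consider instead the tilt
\[
w=p\,e^{\dotp{\Delta}{S}} .
\]
It still has the exponential form required in \eqref{eq:sch}. By \eqref{eq:orth}, it
violates the marginal constraints for $(a,b)$ only by $O(\eta(\mu)+\norm{\Delta}^2)$.
The remaining correction of the potentials is then of the size of the error allowed in
\eqref{eq:lin}, so the gradient can be computed with $w$ in place of the optimal
density.

\section{Sample complexity bounds}\label{sec:main}

Let $k=\max(1,|I|)$ and $A_{\min}=\min_{i\in I}|\Ah_i|$, with $A_{\min}=+\infty$ if $I$
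is empty.

\begin{thm}\label{thm:main}
Let $\epsilon>0$. Suppose that Assumption~\ref{ass} holds and that $z^*$ is
non-degenerate. Let $\delta\in(0,1)$ and
\begin{equation}\label{eq:cond}
0<\lambda\le\min\Bigl(\frac{\gamma\kappa^3}{K^{12}k},\
\frac{\kappa A_{\min}}{2\epsilon K\sqrt k}\Bigr),
\qquad
\sqrt n\ge\frac{K^{11}}{\gamma\kappa}\,\frac{\sqrt{\log(2/\delta)}}{\lambda}.
\end{equation}
With probability at least $1-\delta$, problem \eqref{eq:Pn} has a unique solution
$A_n$, this solution satisfies $\sign(A_n)=\sign(\Ah)$, and
\begin{equation}\label{eq:err}
\norm{A_n-\Ah}\le2\norm{d}\,\lambda,
\qquad
\norm{A_n-\Ah+\lambda d}\le\frac{\epsilon K^{12}}{\kappa}
\Bigl(\sqrt{\frac{\log(2/\delta)}{n}}+\frac{k\lambda^2}{\kappa^2}\Bigr).
\end{equation}
\end{thm}

\paragraph{Link to the original statement}
\citet{APP23} assume that $\lambda$ is below a threshold depending on the model, and
that
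$\sqrt n\gtrsim\max\bigl(e^{C\norm{\Ah}_1/\epsilon}\sqrt{\log(1/\delta)}/\lambda,\sqrt{\log(2s)}\bigr)$.
They conclude that $A_n$ and $\Ah$ have the same support, and that
$\norm{A_n-\Ah}\lesssim\lambda+(e^{C\norm{\Ah}_1/\epsilon}\log(1/\delta)/n)^{1/2}$. The
implicit constants depend on the model, for instance through $\gamma$ and $\norm{d}$,
but not on $n$, $\lambda$ or $\delta$. As usual, such a bound is read with $\delta$
away from $1$, say $\delta\le1/2$, so that $\log(2/\delta)\le2\log(1/\delta)$. Since
$K^{11}=e^{44}e^{88\norm{\Ah}_1/\epsilon}$, Theorem~\ref{thm:main} implies their
statement with $C=88$. There is no separate condition on $s$, which enters
\eqref{eq:cond} only through $\kappa$.

\paragraph{Main idea behind Theorem~\ref{thm:main}}
If the gradient of the loss were exactly $H(A-\Ah)$, then \eqref{eq:Pn} would be a
noiseless Lasso, with solution $A^0=\Ah-\lambda d$ and subgradient $z^*$. On the ball of
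radius $\lambda$ around $A^0$, Proposition~\ref{prop:lin} says that this holds up to an
error $O(\eta(\hat\pi_n)+\lambda^2)$. The margin absorbs the error as soon as it is a
small multiple of $\lambda$. The only probabilistic input is the following bound,
proved in Appendix~\ref{app:noise}.

\begin{prop}\label{prop:noise}
Let $t_n=\sqrt{\log(2/\delta)/n}$. With probability at least $1-\delta$, one has
$\eta(\hat\pi_n)\le K^5t_n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rescaling of Section~\ref{sec:inv} multiplies $\Ah$, $A_n$ and $d$ by $2/\epsilon$,
and preserves $K$, $z^*$ and the conditions \eqref{eq:cond}. We may therefore take
$\epsilon=2$. We work on the event of Proposition~\ref{prop:noise}, and set
\[
L=\Ll(\cdot,\hat\pi_n),\qquad m=\kappa/K,\qquad r=2\sqrt k\,\lambda/m,\qquad
\theta=K^9t_n+K^8r^2 .
\]
Recall that $m\,\Id\preceq H\preceq\Id$. The conditions \eqref{eq:cond} give
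\[
r\le\min(K^{-2},A_{\min}/2)
\qquad\text{and}\qquad
\theta\le\frac{m\gamma\lambda}{K}+\frac{4m\gamma\lambda}{K}\le\frac{m\gamma\lambda}{3}.
\]
Let $\Bb$ be the closed ball of radius $\lambda$ around $A^0=\Ah-\lambda d$. Since
$\norm{d}\le\sqrt k/m$, every point of $\Bb$ is within distance $r$ of $\Ah$, and so has
the signs of $\Ah$ on $I$. As $A^0$ vanishes outside $I$, non-degeneracy gives
$z^*\in\partial\norm{A^0}_1$. Since $Hd=z^*$, Proposition~\ref{prop:lin} gives, for
$A\in\Bb$,
\begin{equation}\label{eq:onball}
\nabla L(A)=H(A-A^0)-\lambda z^*+e(A),\qquad\norm{e(A)}\le\theta .
\end{equation}

\emph{Location.} Let $A_n$ minimize $L+\lambda\norm{\cdot}_1$ over $\Bb$, and put
$D=A_n-A^0$. By optimality, some $z\in\partial\norm{A_n}_1$ satisfies
\[
0\ge\dotp{\nabla L(A_n)+\lambda z}{D}
=\dotp{HD}{D}+\lambda\dotp{z-z^*}{D}+\dotp{e(A_n)}{D}
\ge m\norm{D}^2-\theta\norm{D},
\]
where $\dotp{z-z^*}{D}\ge0$ by monotonicity of the subdifferential. Hence
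$\norm{D}\le\theta/m\le\lambda/3$. The point $A_n$ is thus interior to $\Bb$, and by
convexity it solves \eqref{eq:Pn}.

\emph{Signs and error.} It follows that $z_n=-\nabla L(A_n)/\lambda$ belongs to
$\partial\norm{A_n}_1$. By \eqref{eq:onball},
\[
\lambda\norm{z_n-z^*}\le\norm{HD}+\theta\le2\theta/m<\gamma\lambda .
\]
For $i\notin I$ this gives $|(z_n)_i|<1$, and so $(A_n)_i=0$. Thus
$\sign(A_n)=\sign(\Ah)$. The second bound in \eqref{eq:err} follows from
$\norm{D}\le\theta/m=K^{10}t_n/\kappa+4K^{11}k\lambda^2/\kappa^3$. The first is trivial
if $I$ is empty. Otherwise it follows from $\norm{D}\le\lambda$ and
$1\le\norm{z^*}\le\norm{d}$.

\emph{Uniqueness.} Suppose that $A'\ne A_n$ also solves \eqref{eq:Pn}. At both points
$-\nabla L/\lambda$ is a subgradient of $\norm{\cdot}_1$, so
$\dotp{\nabla L(A')-\nabla L(A_n)}{A'-A_n}\le0$. By \eqref{eq:pinsker}, $q_{A'}=q_{A_n}$
on the grid $\{(x_i,y_j)\}_{i,j}$. By \eqref{eq:sch}, $c_{A'-A_n}$ agrees on this grid
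with an additive function. The empirical optimal coupling, and hence $\nabla L$, is
then constant along every line parallel to $A'-A_n$. Take $v$ of norm $\lambda$ in this
direction. Comparing \eqref{eq:onball} at $A^0$ and $A^0+v$ yields
$m\lambda\le\norm{Hv}\le2\theta<m\lambda$, a contradiction.
\end{proof}

\section*{Conclusion}

After the features are centered under the true coupling, $\ell_1$-penalized iOT is
locally a perturbed Lasso, and its noise consists of empirical averages of fixed bounded
functions. Propositions~\ref{prop:lin} and~\ref{prop:noise} do not involve the penalty,
so they are available for other regularizers. As in the original theorem, the sample
size is exponential in $\norm{\Ah}_1/\epsilon$. In our proof, this dependence comes
only from the pointwise bounds on the optimal densities.

\begin{thebibliography}{99}
\small

\bibitem[Andrade et~al.(2023)]{APP23}
Andrade, F., Peyr\'e, G., and Poon, C. (2023).
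Sparsistency for inverse optimal transport. arXiv:2310.05461.

\bibitem[Andrade et~al.(2025)]{APP25}
Andrade, F., Peyr\'e, G., and Poon, C. (2025).
Learning from samples: inverse problems over measures. arXiv:2505.07124.

\bibitem[Bickel et~al.(1991)]{BRW91}
Bickel, P.~J., Ritov, Y., and Wellner, J.~A. (1991).
Efficient estimation of linear functionals of a probability measure $P$ with known
marginal distributions. \emph{Annals of Statistics}, 19.

\bibitem[Breiman and Friedman(1985)]{BF85}
Breiman, L. and Friedman, J.~H. (1985).
Estimating optimal transformations for multiple regression and correlation.
\emph{Journal of the American Statistical Association}, 80.

\bibitem[Carlier et~al.(2023)]{CDGS23}
Carlier, G., Dupuy, A., Galichon, A., and Sun, Y. (2023).
SISTA: learning optimal transport costs under sparsity constraints.
\emph{Communications on Pure and Applied Mathematics}, 76.

\bibitem[Di~Marino and Gerolin(2020)]{DMG20}
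Di~Marino, S. and Gerolin, A. (2020).
An optimal transport approach for the Schr\"odinger bridge problem and convergence of
Sinkhorn algorithm. \emph{Journal of Scientific Computing}, 85.

\bibitem[Dong et~al.(2026)]{DLGLL26}
Dong, H., Li, J., Gong, Y., Li, R., and Liu, Y. (2026).
Sinkhorn linearization and the spectral proxy: unifying the statistical and algorithmic
theory of feature-parameterized inverse optimal transport via a single spectral
sandwich. arXiv:2608.13201.

\bibitem[Dupuy and Galichon(2014)]{DG14}
Dupuy, A. and Galichon, A. (2014).
Personality traits and the marriage market. \emph{Journal of Political Economy}, 122.

\bibitem[Fuchs(2004)]{Fuc04}
Fuchs, J.-J. (2004).
On sparse representations in arbitrary redundant bases.
\emph{IEEE Transactions on Information Theory}, 50.

\bibitem[Genevay et~al.(2019)]{GCBCP19}
Genevay, A., Chizat, L., Bach, F., Cuturi, M., and Peyr\'e, G. (2019).
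Sample complexity of Sinkhorn divergences. In \emph{AISTATS}.

\bibitem[Hjort and Pollard(1993)]{HP93}
Hjort, N.~L. and Pollard, D. (1993).
Asymptotics for minimisers of convex processes. Preprint, arXiv:1107.3806.

\bibitem[Lee et~al.(2015)]{LST15}
Lee, J.~D., Sun, Y., and Taylor, J.~E. (2015).
On model selection consistency of regularized M-estimators.
\emph{Electronic Journal of Statistics}, 9.

\bibitem[Mena and Niles-Weed(2019)]{MNW19}
Mena, G. and Niles-Weed, J. (2019).
Statistical bounds for entropic optimal transport: sample complexity and the central
limit theorem. In \emph{NeurIPS}.

\bibitem[Neyman(1959)]{Ney59}
Neyman, J. (1959).
Optimal asymptotic tests of composite statistical hypotheses.
In \emph{Probability and Statistics: The Harald Cram\'er Volume}.

\bibitem[Nutz(2021)]{Nut21}
Nutz, M. (2021).
\emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University.

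\bibitem[Peyr\'e et~al.(2026)]{PPT26}
Peyr\'e, G., Poon, C., and Tron, O. (2026).
Second-order geometry of optimal transport: cost identifiability and stability.
arXiv:2604.22670.

\bibitem[Pinelis(1994)]{Pin94}
Pinelis, I. (1994).
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Annals of Probability}, 22(4):1679--1706.

\bibitem[Rigollet and Stromme(2022)]{RS22}
Rigollet, P. and Stromme, A.~J. (2022).
On the sample complexity of entropic optimal transport. arXiv:2206.13472.

\bibitem[Sei and Yano(2022)]{SY22}
Sei, T. and Yano, K. (2022).
Minimum information dependence modeling. arXiv:2206.06792.

\bibitem[Vaiter et~al.(2014)]{VPF14}
Vaiter, S., Peyr\'e, G., and Fadili, J.~M. (2014).
Model consistency of partly smooth regularizers. arXiv:1405.1004.

\bibitem[Wainwright(2009)]{Wai09}
Wainwright, M.~J. (2009).
Sharp thresholds for high-dimensional and noisy sparsity recovery using
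$\ell_1$-constrained quadratic programming (Lasso).
\emph{IEEE Transactions on Information Theory}, 55.

\bibitem[Zhao and Yu(2006)]{ZY06}
Zhao, P. and Yu, B. (2006).
On model selection consistency of Lasso.
\emph{Journal of Machine Learning Research}, 7.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

By \eqref{eq:sch} and $|c_A|\le\norm{A}$, the products $q_A(x,y)\,q_A(x',y')$ and
$q_A(x,y')\,q_A(x',y)$ are within a factor $e^{4\norm{A}}$ of each other. Their
integrals over $(x',y')$ against $\nu$ are $q_A(x,y)$ and $1$. Hence
$|\log q_A|\le4\norm{A}$.

Let $G(A)$ be the right-hand side of \eqref{eq:grad}. It is the slope of the affine
function that attains the supremum defining $\Ll(\cdot,\mu)$ at $A$, so it is a
subgradient. Additive functions integrate to zero against $(q_A-q_{A'})\nu$. Using
\eqref{eq:sch}, then Pinsker's inequality, then $\norm{\cost}\le1$, we get
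\[
\dotp{G(A)-G(A')}{A-A'}=\int(q_A-q_{A'})\log\frac{q_A}{q_{A'}}\,d\nu
\ge\norm{q_A-q_{A'}}^2_{L^1(\nu)}\ge\norm{G(A)-G(A')}^2 .
\]
Thus $G$ is $1$-Lipschitz. The increment $\Ll(A+v,\mu)-\Ll(A,\mu)$ lies between
$\dotp{G(A)}{v}$ and $\dotp{G(A+v)}{v}$, so $G$ is the gradient. \qed

\section{Proofs for Section~\ref{sec:cert}}\label{app:cert}

\subsection{Proof of Lemma~\ref{lem:S} (orthogonalized features)}

We use Doeblin's contraction argument. Let $\bar\cost=\cost-\int\cost\,d\hat\pi$.
Consider the Banach space of pairs $(u,v)$ of continuous $\RR^s$-valued functions with
$\int u\,d\alpha=\int v\,d\beta=0$, normed by $\max(\sup\norm{u},\sup\norm{v})$. Since
$\hat\pi$ has marginals $\alpha$ and $\beta$, the affine map
\[
\Gamma(u,v)=\Bigl(\int\bigl(\bar\cost(\cdot,y)-v(y)\bigr)p(\cdot,y)\,d\beta(y),\
\int\bigl(\bar\cost(x,\cdot)-u(x)\bigr)p(x,\cdot)\,d\alpha(x)\Bigr)
\]
sends this space to itself. As $v$ has mean zero and $p\ge1/K$,
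\[
\Norm{\int v(y)\,p(x,y)\,d\beta(y)}
=\Norm{\int v(y)\Bigl(p(x,y)-\frac1K\Bigr)d\beta(y)}
\le\Bigl(1-\frac1K\Bigr)\sup\norm{v},
\]
and likewise for $u$. So $\Gamma$ is a contraction with ratio $1-1/K$. Since
$\Gamma(0,0)$ has norm at most $2$, its fixed point $(u,v)$ has norm at most $2K$. Set
$S=\bar\cost-u\oplus v$. The fixed point equation is \eqref{eq:orth}, and
$\norm{S}\le2+4K\le5K$.

For $\Delta\in\RR^s$, Assumption~\ref{ass}(iii) makes $c_\Delta$ orthogonal in
$L^2(\alpha\otimes\beta)$ to the additive function $\dotp{\Delta}{S}-c_\Delta$.
Therefore
\[
\dotp{H\Delta}{\Delta}\ge\frac1K\int\dotp{\Delta}{S}^2\,d(\alpha\otimes\beta)
\ge\frac1K\int c_\Delta^2\,d(\alpha\otimes\beta)\ge\frac\kappa K\norm{\Delta}^2,
\]
which is the last claim. \qed

\subsection{Proof of Proposition~\ref{prop:lin} (linearization)}\label{app:lin}

Let $a,b$ be the marginals of $\mu$, and write $\nu=a\otimes b$ and $\eta=\eta(\mu)$.
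Let $q=q_{\Ah+\Delta}$ be the optimal density for these marginals, and let
$w=p\,e^{\dotp{\Delta}{S}}$. We have $\norm{\Delta}\le1$ and $|\dotp{\Delta}{S}|\le1$,
so by Lemma~\ref{lem:basic} both $q$ and $w$ take their values in $[1/K,K]$. Since
$|e^t-1-t|\le t^2$ for $|t|\le1$,
\begin{equation}\label{eq:taylor}
w=p+\dotp{\Delta}{pS}+R,\qquad|R|\le K^4\norm{\Delta}^2 .
\end{equation}

\paragraph{Step 1: $w$ nearly satisfies the marginal constraints.}
By \eqref{eq:orth}, the function $p+\dotp{\Delta}{pS}$ has $\beta$-integral $1$ for
every $x$. Hence, as functions of $x$,
\[
\int w\,db-1=\int\bigl(p+\dotp{\Delta}{pS}\bigr)\,d(b-\beta)+\int R\,db .
\]
The $L^2(a)$ norm of this function is at most $\rho=2\eta+K^4\norm{\Delta}^2$. In the
same way, $\norm{\int w\,da-1}_{L^2(b)}\le\rho$.

\paragraph{Step 2: $q$ is close to $w$.}
Both $\log q$ and $\log w$ differ from $c_{\Ah+\Delta}$ by an additive function. So
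$h=\log(q/w)$ can be written as $f\oplus g$, and we may assume that $\int g\,db=0$. Then
$\norm{h}^2_{L^2(\nu)}=\norm{f}^2_{L^2(a)}+\norm{g}^2_{L^2(b)}$. By the mean value
theorem, $q-w=\xi h$ with $1/K\le\xi\le K$. Using the marginal constraints on $q$ and
Step~1,
\begin{align*}
\frac1K\norm{h}^2_{L^2(\nu)}\le\int(q-w)\,h\,d\nu
&=\int f\Bigl(1-\int w\,db\Bigr)da+\int g\Bigl(1-\int w\,da\Bigr)db\\
&\le2\rho\,\norm{h}_{L^2(\nu)} .
\end{align*}
Therefore $\norm{q-w}_{L^2(\nu)}\le K\norm{h}_{L^2(\nu)}\le2K^2\rho$.

\paragraph{Step 3: the gradient.}
The measures $q\nu$ and $\mu$ have the same marginals, so $\cost$ can be replaced by $S$
in \eqref{eq:grad}. Also, $\int(pS+pSS^\top\Delta)\,d(\alpha\otimes\beta)=H\Delta$.
Together with \eqref{eq:taylor}, this gives
\[
\nabla\Ll(\Ah+\Delta,\mu)-H\Delta
=\int S\,(q-w+R)\,d\nu
+\int(pS+pSS^\top\Delta)\,d(\nu-\alpha\otimes\beta)-\int S\,d\mu .
\]
By Step~2, the first term has norm at most
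$5K(2K^2\rho+K^4\norm{\Delta}^2)\le20K^3\eta+15K^7\norm{\Delta}^2$. The second has norm
at most $2(\eta_1+\eta_3)\le4\eta$, because
$\nu-\alpha\otimes\beta=a\otimes(b-\beta)+(a-\alpha)\otimes\beta$. The third has norm
$\eta_4\le\eta$. Adding the three bounds proves \eqref{eq:lin}.

Finally, take $\mu=\hat\pi$. Then $\eta=0$, and $\nabla\Ll(\cdot,\hat\pi)$ differs from
$\nabla W$ by a constant. So \eqref{eq:lin} shows that $\nabla W$ is differentiable at
$\Ah$, with derivative $H$. Since $\nabla W$ is $1$-Lipschitz, $H\preceq\Id$. \qed

\section{Proof of Proposition~\ref{prop:noise}}\label{app:noise}

We use Hoeffding's inequality for vectors \citep[Theorem 3.5]{Pin94}: if $Z$ is a sum
of at most $n$ independent centered random vectors in a Euclidean space, each of norm at
most $B$, then $\PP(\norm{Z}\ge t)\le2e^{-t^2/(2nB^2)}$ for all $t\ge0$. Integrating
this tail gives
\[
\EE\exp\bigl(\norm{Z}^2/(4nB^2)\bigr)\le1+\int_0^\infty2e^{-u}\,du=3 .
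\]
Let $V=(Z+Z')/n$, where $Z'$ is any random vector of norm at most $B$, possibly
dependent on $Z$. Since $\norm{Z+Z'}^2\le2\norm{Z}^2+2B^2$,
\begin{equation}\label{eq:mgf}
\EE\exp\bigl(\tau\norm{V}^2\bigr)\le3e^{1/4}<4,\qquad\text{where}\quad\tau=n/(8B^2).
\end{equation}

Take $\mu=\hat\pi_n$ and $B=2K^4$. We claim that $\EE\exp(\tau\eta_\ell^2)\le4$ for
$\ell=1,\dots,4$. Each of $\eta_3$ and $\eta_4$ is the norm of an average of $n$
independent centered vectors bounded by $B$, so \eqref{eq:mgf} applies with $Z'=0$.
Next,
\[
\eta_1^2=\frac1n\sum_{i=1}^n\norm{V_i}^2,\qquad\text{where}\quad
V_i=\frac1n\sum_{j=1}^n\Bigl(\Psi(x_i,y_j)-\int\Psi(x_i,y)\,d\beta(y)\Bigr).
\]
Given $x_i$, the points $(y_j)_{j\ne i}$ are independent with law $\beta$. So
\eqref{eq:mgf} applies to $V_i$ conditionally on $x_i$, with $Z'$ the term $j=i$. By
convexity of the exponential,
$\EE\exp(\tau\eta_1^2)\le\frac1n\sum_i\EE\exp(\tau\norm{V_i}^2)\le4$. The argument for
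$\eta_2$ is symmetric.

Markov's inequality and a union bound now give
$\PP(\eta(\hat\pi_n)>t)\le16e^{-\tau t^2}$. Hence, with probability at least $1-\delta$,
\[
\eta(\hat\pi_n)^2\le\frac{32K^8\log(16/\delta)}{n}\le128K^8t_n^2\le K^{10}t_n^2,
\]
as claimed. \qed

\end{document}
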